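\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TA}{\widetilde{\mathcal{A}}_{g,n}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\THol}{\widetilde{\mathrm{Hol}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Arf}{Arf}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The image of the holonomy map for affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apisa, Bainbridge and Wang, extending work of Veech, proved that the holonomy map on a stratum of complex affine surfaces is a submersion away from translation surfaces, and that it remains one when the projectivized residues at the integral poles are also recorded. We determine the image of this map, and of its lift to complex framings, for arbitrary complex cone angles. In genus at least three, every framing occurs with every tuple of residues allowed by the pole orders and the Residue Theorem. In genus two, exactly four mapping class group orbits of framings are missed. In genus zero and one we list all exceptions with infinite holonomy, and we reduce the case of finite holonomy to theorems of Gendron and Tahar.
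\end{abstract}

\section{Introduction}

An \emph{affine surface} is a closed Riemann surface $X$ with a finite set $C$ of \emph{cone points} and a connection on $\Omega_X$ having regular singularities along $C$. We describe it by a \emph{flat one-form} $\omega$. This is a multivalued, nowhere zero holomorphic form on $X\setminus C$, unique up to scale, whose branches are constant multiples of one another. Near a cone point it is $z^m f(z)\,dz$, with $f$ holomorphic and $f(0)\neq0$. We call $m\in\C$ the \emph{order} of the point and $m+1$ its \emph{angle}, so that angles are measured in full turns. An \emph{integral pole} is a cone point whose order is a negative integer. Each branch of $\omega$ is meromorphic near such a point and has a residue there. If $\omega$ is single-valued, then $X$ is a \emph{translation surface}.

\paragraph{Framings and residues.}

Fix a closed oriented surface $\Sigma$ of genus $g$, a subset $S=\{c_1,\dots,c_n\}$, and a tuple $\mu=(m_1,\dots,m_n)$ of complex numbers with sum $2g-2$. Let $\TA(\mu)$ be the Teichm\"uller space of affine surfaces marked by $(\Sigma,S)$ with these orders. On such a surface, an immersed closed curve $\gamma$ has the \emph{turning number}
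\[
\tau(\gamma)=\frac1{2\pi i}\int d\log\omega(\gamma'(t)).
\]
The turning numbers make up a \emph{complex framing}, that is, a class in $H^1(T^1(\Sigma\setminus S),\C)$ taking the value $1$ on the fiber. The framings which take the value $m_j+1$ on a small loop around each $c_j$ form an affine space $F(\mu)$ over $H^1(\Sigma,\C)$, and we have a map $\THol\colon\TA(\mu)\to F(\mu)$. It lifts the holonomy map $\Hol$, which records the character $\chi=e^{2\pi i\tau}$. We write $G\subset\C^*$ for the image of $\chi$.

Let $P\subset S$ be the set of integral poles, and let $-b_p$ be the order of $p\in P$. Choose a tree $\Gamma\subset\Sigma$ with $\Gamma\cap S=P$, and let $\Omega\TA(\mu)$ be the $\C^*$-bundle over $\TA(\mu)$ of nonzero flat one-forms defined near $\Gamma$. We study the map
\[
\Phi=\THol\times\Res_\Gamma\colon\Omega\TA(\mu)\to F(\mu)\times R(\mu),
\qquad R(\mu)=\{r\in\C^P: r_p\ne0\text{ if }b_p=1\}.
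\]
A pair $(\tau,r)\in F(\mu)\times R(\mu)$ is \emph{realizable} if it is in the image of $\Phi$. It is \emph{admissible} if either $\chi\neq1$ or $\sum r_p=0$. Realizable pairs are admissible by the Residue Theorem. Points of order zero have no effect on realizability, so we delete the zero entries of $\mu$ when listing exceptions.

\paragraph{Genus at least two.}

Apisa, Bainbridge and Wang \cite[Theorems~1.5 and~1.6]{ABW} proved that the critical points of $\Hol$ are the finite-area translation surfaces. They also proved that holonomy and projectivized residues together give a submersion at each surface which has nontrivial holonomy and a nonzero residue. These theorems say that realizable data can be perturbed. Our main result says which data are realizable.

If $G$ has odd order $k$ and each $km_j$ is even, then $k\tau$ mod $2$ is a spin structure. It has the mapping class group invariant
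\[
\Arf(\tau)=\sum_{i=1}^g\bigl(k\tau(\alpha_i)+1\bigr)\bigl(k\tau(\beta_i)+1\bigr)\bmod 2,
\]
where $(\alpha_i,\beta_i)$ is a geometric symplectic basis \cite{Johnson}.

\begin{thm}\label{T:main}
If $g\ge3$, every admissible pair $(\tau,r)$ is realizable. If $g=2$, an admissible pair fails to be realizable exactly in the following cases, each of which is a single mapping class group orbit:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\mu=(2)$, $|G|=1$ and $\Arf(\tau)=0$;
\item $\mu=(2)$ and $|G|=2$;
\item $\mu=(\frac32,\frac12)$ and $|G|=2$;
\item $\mu=(2)$, $|G|=3$ and $\Arf(\tau)=1$.
\end{enumerate}
\end{thm}

We also use a common extension of the two submersion theorems, in which the residues may all vanish. For $Q\subset P$, let $\Phi_Q\colon\Omega\TA(\mu)\to F(\mu)\times\C^Q$ record the framing and the residues at $Q$.

\begin{thm}\label{T:submersion}
The point $(X,\omega)$ is critical for $\Phi_Q$ if and only if $\omega$ is a meromorphic one-form all of whose poles lie in $Q$.
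\end{thm}

Together these give a global form of the results of \cite{ABW}.

\begin{cor}
Let $g\geq2$ and $\mu\neq(2),(\frac32,\frac12)$. On the complement of the translation surfaces, $\Phi$ is a surjective submersion onto $\{\tau\in F(\mu):\chi\neq1\}\times R(\mu)$. The only framings missed by $\THol$ are those with $\chi=1$ for which $P$ consists of one simple pole.
\end{cor}

\paragraph{Spheres and tori.}

When $g=1$, write $u=\tau(\alpha)$ and $v=\tau(\beta)$ for a geometric symplectic basis $(\alpha,\beta)$.

\begin{thm}\label{T:low}
Suppose that $g\le1$ and $G$ is infinite. An admissible pair fails to be realizable exactly in the following cases:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $g=0$, $r=0$, exactly two orders are not integers, and the positive integral orders have sum less than $|P|$;
\item $g=1$, $\mu$ is empty and $\Im(\bar uv)\le0$;
\item $g=1$, $\mu=(m,-m)$ and $u,v\in m\Z$.
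\end{enumerate}
\end{thm}

If $|G|=k$ is finite, then $\omega^k$ is a primitive $k$-differential with orders $k\mu$ and \emph{$k$-residues} $r_p^k$. In genus one, its \emph{rotation number} is $\gcd(ku,kv,km_1,\dots,km_n)$, which depends only on $\tau$. It turns out that a pair has no further invariants.

\begin{thm}\label{T:finite}
Suppose that $g\le1$ and $|G|=k<\infty$. Then $(\tau,r)$ is realizable if and only if some primitive $k$-differential has orders $k\mu$, has $k$-residues $r_p^k$, and, when $g=1$, has the rotation number of $\tau$.
\end{thm}

Gendron and Tahar \cite{GT1,GT2,GT3} have determined when such a differential exists. The image of $\Phi$ is therefore known on every stratum. We do not address the connectedness of its fibers.

\paragraph{Connections to previous work.}

The holonomy map was introduced by Veech \cite{Veech}. Ghazouani and Pirio \cite{GP} described its lift explicitly for flat tori, and Proposition~\ref{P:torus} below is the version of their calculation for complex orders. When the orders are positive integers, Ghazouani \cite{Ghazouani} and Le Fils \cite{LeFils} determined which representations into $\mathrm{Aff}(\C)$ occur, the latter with prescribed orders. They prescribe the translation part of the monodromy, but not the framing.

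The closest results concern finite $G$, where the question is one about strata of $k$-differentials. Nonemptiness and components of these strata are treated in \cite{MS,KZ,Boissy,CG}, and in full generality by Apisa and Aygun \cite{AA}. Residues are treated in \cite{GT1,GT2,GT3}. In particular, the four orbits in Theorem~\ref{T:main} were known to be missed \cite{KZ,MS,CG}, and the obstruction in Theorem~\ref{T:low}(a) appears for rational orders in \cite{GT3}. These results concern countably many framings, and what is new here is the treatment of all the others. We use them only in Theorem~\ref{T:main}, for $|G|\le2$ and for one orbit per stratum with $g=2$ and $|G|=3$.

Our method is to change the marking until $\Sigma$ can be cut into spheres and tori along curves with suitable turning numbers, and then to glue realizations of the pieces. The changes of marking are those used to classify integral framings \cite{HJ,Kawazumi}. The gluing is a form of plumbing, with a correction for residues as in \cite{BCGGM}. The flat building blocks in \S\ref{S:spheres} are variants of those in \cite{Boissy,GT1}, and the passage from $df$ to $df/f$ is the one used by Eremenko \cite{Eremenko} for co-axial spherical metrics.

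\section{Framings}\label{S:framings}

In this section, we introduce coordinates on $F(\mu)$ and record how changes of marking act on them. Throughout the paper, $B=\sum_{p\in P}b_p$.

\paragraph{Changing the marking.}

Realizability depends on $r$ only up to scale. Replacing $\Gamma$ by another tree multiplies each $r_p$ by the value of $\chi$ on a loop determined by the two trees. We may thus change trees freely, and the pure mapping class group acts on pairs $(\tau,r)$ with $r$ taken up to scale. This action preserves admissibility, realizability, and the set of poles where $r$ vanishes.

Since $\chi$ is trivial around an integral pole $p$, pushing $p$ along a loop $\gamma$ multiplies $r_p$ by $\chi(\gamma)^{\pm1}$ and fixes the other residues. When $g=0$, the space $F(\mu)$ is a point, so we obtain the following.

\begin{lem}\label{L:rotate}
If $g=0$, realizability depends only on the orbit of $r$ under $G^P$.
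\end{lem}

\paragraph{Coordinates.}

Choose a disk $D\supset S\cup\Gamma$ and disjoint one-holed tori $T_1,\dots,T_g$ outside it. Let $(\alpha_i,\beta_i)$ be a geometric symplectic basis of $T_i$, and set $u_i=\tau(\alpha_i)$ and $v_i=\tau(\beta_i)$. The vector $w=(u_1,v_1,\dots,u_g,v_g)$ identifies $F(\mu)$ with $\C^{2g}$.

\begin{lem}\label{L:moves}
Each of the following moves is induced by a mapping class:
\begin{enumerate}[label=(M\arabic*),itemsep=0pt,leftmargin=*]
\item apply an element of $\mathrm{SL}_2\Z$ to one pair $(u_i,v_i)$;
\item add $\pm m_j$ to one coordinate;
\item for $i\ne j$, add $\pm(v_i+v_j-1)$ to both $u_i$ and $u_j$;
\item if $g\ge2$, add an element of $2\Z^{2g}$.
\end{enumerate}
\end{lem}

\begin{proof}
A Dehn twist about $c$ changes $\tau(\gamma)$ by $\langle\gamma,c\rangle\tau(c)$, and the turning numbers of the boundary curves of a compact subsurface of $\Sigma\setminus S$ sum to its Euler characteristic \cite{HJ}. Both facts come from identities in the homology of the unit tangent bundle, so they hold for complex framings.

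Twists in $T_i$ give (M1). Pushing $c_j$ around a basis curve is a product of opposite twists about two curves whose turning numbers differ by $m_j$, which gives (M2). A band sum of $\beta_i$ and $\beta_j$ has turning number $\pm v_i\pm v_j\pm1$. Twisting about it, and conjugating by $\pm I$ on the two handles, gives both (M3) and the same move with $v_i+v_j+1$ in place of $v_i+v_j-1$.

Combining these two moves gives translation by $2(e+e')$, where $e$ and $e'$ are primitive integral vectors in the $i$th and $j$th coordinate planes. Conjugating by (M1), we may take $e$ to be any primitive vector while keeping $e'$ fixed. Differences of primitive vectors generate $\Z^2$, and (M4) follows.
\end{proof}

\section{The submersion theorem}

In this section, we prove Theorem~\ref{T:submersion}. The following lemma will be used again for gluing.

\begin{lem}\label{L:duality}
Suppose that $\omega$ is not a meromorphic one-form with all its poles in $Q$. Let $x$ be an ordinary point or a cone point of nonnegative integral order. There is a meromorphic function $h$ on $X$, holomorphic away from $x$ and vanishing to order at least $b_p$ at each $p\in Q$, such that $\Res_xh\omega\ne0$.
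\end{lem}

\begin{proof}
Let $E=\sum_{p\in Q}b_p\,p$, and let $H$ be the space of meromorphic sections of $\cO_X(-E)$ which are holomorphic away from $x$. Then $H^1(\cO_X(-E))$ is the quotient of the space of meromorphic germs at $x$ by $\cO_{X,x}+H$. If the lemma fails, $f\mapsto\Res_xf\omega$ is a functional on this quotient. By Serre duality it equals $f\mapsto\Res_xf\xi$ for some $\xi\in H^0(\Omega_X(E))$. Then $\omega=\xi$ near $x$, hence everywhere, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:submersion}]
Suppose that $\omega$ is meromorphic with all its poles in $Q$. If $Q$ is empty, the point is critical by \cite[Theorem~1.5]{ABW}. Otherwise the Residue Theorem shows that $\Phi_Q$ is not open there.

In the remaining case, we construct a deformation with any given derivative $(\dot\tau,\dot r)\in H^1(X,\C)\times\C^Q$. Choose $x\notin C\cup\Gamma$, a small disk $\Delta$ around $x$, and $h$ as in Lemma~\ref{L:duality}. Since $X\setminus\{x\}$ is an affine curve, there is a meromorphic form $\eta$, holomorphic away from $x$, with cohomology class $2\pi i\dot\tau$. Let $\phi$ be a primitive of $\eta$, with a chosen branch along $\Gamma$. Adding a regular function on $X\setminus\{x\}$ to $\phi$, we can prescribe its jets along $Q$, and so arrange that $\Res_p\phi\omega=\dot r_p$ for $p\in Q$.

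The form $\omega_{t,s}=e^{t\phi+sh}\omega$ defines an affine structure on $X\setminus\{x\}$ with turning numbers $\tau+t\dot\tau$. Its residues at $Q$ do not depend on $s$, and their derivative at $t=0$ is $\dot r$. The period $\int_{\partial\Delta}\omega_{t,s}$ vanishes at $(0,0)$ and has nonzero $s$-derivative there. It therefore vanishes along a holomorphic curve $s=s(t)$ through the origin. For small $t$, a primitive of $\omega_{t,s(t)}$ is then single-valued and injective near $\partial\Delta$. Replace $\Delta$ by the plane domain bounded by the image of $\partial\Delta$. The result is a holomorphic family in $\Omega\TA(\mu)$ with the required derivative.
\end{proof}

\section{Gluing affine surfaces}

In this section, we show how to assemble a realization of $(\tau,r)$ from realizations of simpler pairs. We use the standard normal forms at a cone point of angle $a$. If $a$ is a negative integer, then $\omega=(cz^a+\varrho)\,dz/z$ in a suitable coordinate, where $\varrho$ is the residue. Otherwise $\omega=cz^a\,dz/z$.

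Suppose that disjoint simple closed curves $\gamma_1,\dots,\gamma_N$ in $\Sigma\setminus S$ divide $\Sigma$ into two connected subsurfaces, each bounded by all $N$ curves. Cap each boundary component with a disk containing one new cone point. We call the resulting closed surfaces $\Sigma_1$ and $\Sigma_2$ the \emph{pieces}. They inherit framings, for which the new points have angles $a_1,\dots,a_N$ on $\Sigma_1$ and $-a_1,\dots,-a_N$ on $\Sigma_2$. They also inherit residues, up to scale, at the points of $P$ they contain. A realization of a piece is required to have this framing and these residues. No residue is prescribed at a new point.

\begin{prop}\label{P:glue}
Suppose that the pieces are realized by $(X_1,\omega_1)$ and $(X_2,\omega_2)$. Then $(\tau,r)$ is realizable in each of the following cases:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $P$ lies in one piece, no $a_j$ is an integer, and some $\R$-linear map $\C\to\R$ is positive on all the $a_j$;
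\item $N=1$ and $a_1\notin\R$;
\item $N=1$, $P$ lies in one piece, $a_1$ is a positive integer, and either $X_1$ has nontrivial holonomy or $\omega_2$ has no residue at the new point.
\end{enumerate}
\end{prop}

\begin{proof}
In cases (a) and (b), the two forms are multiples of $z_j^{a_j}dz_j/z_j$ and $\zeta_j^{-a_j}d\zeta_j/\zeta_j$ near the $j$th pair of new points. For $\Re\lambda_j\ll0$, remove small disks and identify annuli by $z_j\zeta_j=e^{\lambda_j}$. This identification respects the affine structures, because
\begin{equation}\label{E:neck}
z_j^{a_j}\frac{dz_j}{z_j}=-e^{a_j\lambda_j}\zeta_j^{-a_j}\frac{d\zeta_j}{\zeta_j}.
\end{equation}
The parameters range over a product of half-planes, so the glued surfaces can be marked continuously by $\Sigma$, compatibly with the markings of the pieces. Their framings agree with $\tau$ on both subsurfaces.

For (a), it remains to adjust the turning numbers of closed curves $\delta_1,\dots,\delta_{N-1}$, where $\delta_j$ crosses $\gamma_j$ from the first subsurface to the second and returns through $\gamma_N$. Passing through the $j$th neck changes $\log z_j$ by $\lambda_j$ plus a constant. The turning number of $\delta_j$ is therefore
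\[
\frac{a_j\lambda_j-a_N\lambda_N}{2\pi i}+\text{constant}.
\]
Hence there are constants $\kappa_j$ such that the framing is $\tau$ whenever $a_j\lambda_j=\sigma+\kappa_j$ for all $j$ and some $\sigma\in\C$. By hypothesis, $\sigma$ can tend to infinity along a ray on which every $\Re(\sigma/a_j)$ is negative. This gives solutions with all $\Re\lambda_j\ll0$. The residues are those of the piece containing $P$.

For (b), the framing is already $\tau$, and we need only adjust the relative scale of the residues on the two sides. By \eqref{E:neck}, this scale is a nonzero constant times $e^{a_1\lambda_1}$. Since $a_1\notin\R$, this function takes every nonzero value on every left half-plane.

For (c), put $a=a_1$ and choose coordinates with $\omega_1=z^adz/z$ and $\omega_2=-(\zeta^{-a}+\varrho)\,d\zeta/\zeta$. Under $z\zeta=t$, the form $t^a\omega_2$ becomes $(z^a+\epsilon)\,dz/z$ with $\epsilon=\varrho t^a$. If $\varrho=0$, we glue as before. Otherwise, apply Lemma~\ref{L:duality} to $X_1$, with $x$ the new point and $Q=P\cap\Sigma_1$. For small $t$ there is a small $s$ such that $e^{sh}\omega_1$ has residue $\epsilon$ at $x$. This form has the same turning numbers as $\omega_1$ and the same residues at $Q$. On a fixed annulus around $x$, it has a primitive $z^a/a+\epsilon\log z+f_s(z)$ with $f_s$ single-valued and small. By the Implicit Function Theorem, the equation
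\[
z^ae^{a\psi}/a+\epsilon\psi=z^a/a+f_s(z)
\]
has a small holomorphic solution $\psi(z)$. On a slightly smaller annulus, $z'=ze^{\psi}$ is a coordinate in which $e^{sh}\omega_1=(z'^a+\epsilon)\,dz'/z'$. We glue by $z'\zeta=t$.
\end{proof}

A sphere with no prescribed residues is realized by $\prod(z-z_j)^{m_j}dz$. Cases (a) and (c) therefore allow us to merge cone points.

\begin{cor}\label{C:merge}
Let $\Delta$ be a disk disjoint from $P$ such that the total order of the cone points in $\Delta$ is not a negative integer. If the pair obtained by collapsing $\Delta$ to one cone point is realizable and has nontrivial holonomy, then $(\tau,r)$ is realizable.
\end{cor}

\section{Affine spheres}\label{S:spheres}

In this section $g=0$. We prove Theorem~\ref{T:low} in this case, along with two propositions that are needed in higher genus.

\paragraph{Flat building blocks.}

Given $l_1,\dots,l_s>0$ and $\psi_1,\dots,\psi_s\ge0$, glue half-strips of widths $l_j$ and infinite plane sectors of angles $\psi_j$ alternately in a cycle, and add a point at infinity. We call the result a \emph{crown}. It is a disk with geodesic sides of lengths $l_j$, corners of angles $\frac12+\psi_j$, and one cone point, of angle $-\sum\psi_j$. A crown with $s=1$ and $\psi_1=b-1$, for a positive integer $b$, is a \emph{monogon}. It contains a pole of order $-b$ whose period is the boundary vector.

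For integers $1\le i\le b-1$, cut $(\bP^1,cz^{i-1}(z-1)^{b-i-1}dz)$ along $[0,1]$. This \emph{slit sphere} is a disk with two equal sides, corners of angles $i$ and $b-i$, and a pole of order $-b$ with no residue. It can be inserted along any saddle connection. There is a similar disk for any embedded polygonal arc in the plane: take the cyclic cover of degree $b-1$ branched over one endpoint and infinity, and cut along a lift of the arc.

\paragraph{Vanishing residues.}

We start with the obstruction.

\begin{lem}\label{L:count}
Let $\omega=z^mH(z)\,dz$, where $H$ is rational and $H(0)\ne0,\infty$. Suppose that $H$ has $Z$ zeros in $\C^*$, counted with multiplicity, and $s\ge1$ distinct poles in $\C^*$, and that $\omega$ has no residue at these poles. If $m\notin\Z$, then $Z\ge s$. If $m$ is a negative integer, then $Z>0$.
\end{lem}

\begin{proof}
Let $b$ be the number of poles of $H$ in $\C^*$ counted with multiplicity. If $m\notin\Z$, termwise integration at $0$ gives a primitive $z^{m+1}T(z)$ with $T$ holomorphic at $0$. As the residues vanish, $T$ extends meromorphically to $\C$, with $b-s$ poles counted with multiplicity. Termwise integration at infinity gives a primitive of the same shape. The two agree, because $z^{-m-1}$ is not single-valued. So $T$ is rational and is asymptotic to a multiple of $z^{Z-b}$. It thus has $Z-s$ zeros in $\C$, and $Z\geq s$.

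If $m$ is a negative integer and $Z=0$, then $\omega$ is holomorphic at infinity, so its residue at $0$ vanishes too. A primitive is a rational function of degree $b-m-1-s$. Its local degree at infinity is $b-m-1$, which is impossible.
\end{proof}

\begin{lem}\label{L:three}
Let $b_1,\dots,b_s\ge2$ be integers, and let $m_1,m_2,m_3\in\C\setminus\Z_{\ge0}$ have sum $\sum b_j-2$. There is an affine sphere with orders $(m_1,m_2,m_3,-b_1,\dots,-b_s)$ and with no residue at the last $s$ points.
\end{lem}

\begin{proof}
Let $U$ be the set of allowed triples $(m_1,m_2,m_3)$. It is the complement of a locally finite union of complex lines in an affine plane, so it is connected. Fix the first three points, and let $V$ be the set of triples in $U$, together with distinct positions of the other $s$ points, for which the residues vanish. It is cut out by $s$ holomorphic equations in a manifold of dimension $s+2$, so its components have dimension at least two. It is nonempty, as one sees by inserting slit spheres along an edge of a doubled equilateral triangle.

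We claim that $V\to U$ is proper. If not, there is a sequence in $V$ along which the orders converge in $U$ and the least distance $\epsilon$ between cone points tends to zero. Pass to a subsequence and choose a coordinate in which all the points stay bounded, so that the flat form is $\prod(z-z_j)^{m_j}dz$. We may assume that the closest pair has fixed labels, and that all distances divided by $\epsilon$ converge in $[1,\infty]$. The points within $O(\epsilon)$ of this pair include at most one of the first three. Place the origin at that point if there is one, and otherwise at a point of the pair. After rescaling by $1/\epsilon$, suitable multiples of the flat forms converge to
\[
z^m\prod_{j\in J}(z-p_j)^{-b_j}dz,
\]
where $J\ne\emptyset$, $m\notin\Z_{\ge0}$, and the $p_j$ are distinct and nonzero. The residues at the $p_j$ vanish, being limits of contour integrals that vanish. This contradicts Lemma~\ref{L:count}.

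The fibers of $V\to U$ are now compact analytic subsets of $\C^s$, so they are finite. By the Proper Mapping Theorem, the image is an analytic subset of dimension two, and hence is all of $U$.
\end{proof}

\begin{prop}\label{P:zero}
An admissible pair with $r=0$ is realizable if there are two cone points whose orders satisfy $m_1,m_2,m_1+m_2\notin\Z$.
\end{prop}

\begin{proof}
Merge the other points of $S\setminus P$ into one, whose order is not an integer, and apply Lemma~\ref{L:three} and Corollary~\ref{C:merge}.
\end{proof}

\paragraph{Nonzero residues.}

For real angles we need one more building block.

\begin{lem}\label{L:bigon}
Let $p$ be an integral pole and $P'$ a set of other integral poles, none of them simple. Put $b=b_p+\sum_{q\in P'}b_q$. For each $\phi\in(0,b)\setminus\Z$, there is a translation structure on a disk bounded by two unit segments, with corners $x$ and $y$ of angles $\phi$ and $b-\phi$, whose interior singularities are these poles and whose residues along $P'$ vanish. The period around $p$ has modulus $2|\sin\pi\phi|$.
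\end{lem}

\begin{proof}
The last assertion follows by integrating along the boundary. Suppose first that $P'$ is empty. For $\frac12\le\phi\le b-\frac12$, use a crown with two sides. For $\phi<\frac12$, take an isosceles triangle with apex angle $\phi$ and glue a monogon to its base. The remaining case is symmetric.

In general, we may assume by symmetry that $\phi\le b/2$. Since $b\ge1+2|P'|$, we have $\lfloor\phi\rfloor\le(b-1)/2\le b-1-|P'|$. We can thus write $\lfloor\phi\rfloor=\sum n_q$, summing over $P'\cup\{p\}$, with integers $0\le n_q\le b_q-1$. Choose $n_p$ as small as possible, and start with the disk for $p$ alone whose angle at $x$ is $\phi-\lfloor\phi\rfloor+n_p$.

First add the poles $q\in P'$ with $n_q=0$. If there are any, then $n_p=0$ and the angle at $x$ is less than $1$. The boundary, read as a path from $y$ through $x$ to $y$, then develops to an embedded arc. Attach along this path one side of a sphere slit along that arc. The old corner $x$ becomes an ordinary point, the other side of the slit provides a new corner $x$ with the same angle, and the angle at $y$ grows by $b_q$. Finally, for each remaining $q\in P'$, attach a slit sphere with angles $n_q$ and $b_q-n_q$ along one side of the disk.
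\end{proof}

\begin{prop}\label{P:nonzero}
An admissible pair with $r\ne0$ is realizable if some cone point $x$ has an angle $a$ which is either not rational, or negative and not an integer.
\end{prop}

\begin{proof}
By Corollary~\ref{C:merge}, we may assume that $S\setminus P=\{x,y\}$, where $y$ has angle $B-a$. Let $p_1,\dots,p_s$ be the poles with nonzero residues $r_1,\dots,r_s$, and put $l_j=|r_j|$.

Suppose that $a\notin\R$. If $s=1$, apply Lemma~\ref{L:three} with $x,y,p_1$ as the first three points. The residue at $p_1$ is nonzero by Lemma~\ref{L:count}, so we are done after scaling. If $s>1$, cut along a curve separating $x$ and $p_1$ from the other points. The new angles are not real, so induction and Proposition~\ref{P:glue}(b) apply.

Suppose next that $a<0$. Write $r_j=l_je^{-2\pi i\theta_j}$. By Lemma~\ref{L:rotate} we may reduce the $\theta_j$ modulo $a$, and so assume after renumbering that $0\le\theta_1\le\dots\le\theta_s<|a|$. Put $\theta_{s+1}=\theta_1+|a|$, and take the crown with side lengths $l_j$ and $\psi_j=\theta_{j+1}-\theta_j$. Its cone point has angle $a$, and its sides develop to a common multiple of $(r_1,\dots,r_s)$. Glue a monogon for $p_j$ to the $j$th side. This gives a sphere on which all corners are identified to one point $y$. Insert slit spheres along the first side for the remaining poles. The case $a>B$ follows by exchanging $x$ and $y$.

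Suppose finally that $a\in(0,B)$ is irrational. Number the poles so that $l_1$ is largest, and group the poles of zero residue with $p_1$. Let $B_j$ be the sum of the $b_p$ in the $j$th group. Write $\lfloor a\rfloor=\sum n_j$ with integers $0\le n_1\le B_1-1$ and $0\le n_j\le B_j$ for $j\ge2$. For $0<t<1$, set
\[
\phi_1=n_1+t,\qquad
\phi_j=n_j\pm\frac1\pi\arcsin\Bigl(\frac{l_j}{l_1}\sin\pi t\Bigr)\quad(j\ge2),
\]
taking the plus sign exactly when $n_j=0$. Then $\phi_j\in(0,B_j)\setminus\Z$, and the numbers $|\sin\pi\phi_j|$ are proportional to the $l_j$. The sum $\sum\phi_j$ tends to $\lfloor a\rfloor$ as $t\to0$ and to $\lfloor a\rfloor+1$ as $t\to1$, so it equals $a$ for some $t$. Glue the corresponding disks from Lemma~\ref{L:bigon} side to side in a cycle. After scaling, this realizes a tuple $r'$ with $|r'_p|=|r_p|$ for all $p$. By Theorem~\ref{T:submersion}, all tuples near $r'$ are realizable. As $G$ is dense in the unit circle, one of them lies in $G^Pr$, and Lemma~\ref{L:rotate} finishes the proof.
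\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:low} for $g=0$]
Some order, say $m_1$, is not rational. Proposition~\ref{P:nonzero} covers $r\ne0$, so assume that $r=0$ and $P\ne\emptyset$. Let $N\ge2$ be the number of nonintegral orders. If $N\ge3$, the other nonintegral orders cannot all be congruent to $-m_1$ modulo $\Z$, since $(N-2)m_1\notin\Z$. Proposition~\ref{P:zero} then applies.

Let $N=2$, let $a$ and $a'$ be the two nonintegral angles, and let $Z$ be the sum of the positive integral orders. Lemma~\ref{L:count} shows that $Z\ge|P|$ is necessary. Assume this inequality, and merge the points of positive integral order into one. Consider the $Z+2$ numbers consisting of $a$, $a'$, the $1-b_p$, and $Z-|P|$ copies of $1$. They sum to zero. We claim that they are the residues of a one-form $\eta$ on $\bP^1$ with simple poles and a single zero. Given this, $\omega=d\exp\int\eta$ has the required orders and no residues.

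If $a\notin\R$, form a convex polygon with these numbers as side vectors, and attach a half-infinite cylinder to each side. A multiple of $dz$ is the desired form. If $a\in\R$, lay the positive numbers along one side of a segment and the negative ones along the other, with $a$ at the left end and $a'$ at the right end, and attach cylinders in the same way. Measured from the left end, the interior division points lie in $|a|+\Z$ on one side and in $\Z$ on the other, so none coincide. The resulting surface is connected and has $Z+2$ faces and $Z+1$ edges. By Euler's formula, it is a sphere with one vertex.
\end{proof}

\section{Affine tori}

In this section $g=1$, and we complete the proof of Theorem~\ref{T:low}. We first ignore residues.

\begin{prop}\label{P:torus}
A framing $(u,v)$ is in the image of $\THol$ except in exactly two cases: $\mu$ is empty, $(u,v)\ne0$ and $\Im(\bar uv)\le0$; or $\mu=(m,-m)$ and $u,v\in m\Z$.
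\end{prop}

\begin{proof}
On $\C/(\Z+t\Z)$ with $\Im t>0$, the affine structures with orders $m_j$ at points $z_j$ are given by $\omega=e^{\int\eta}dz$, where $\eta$ has simple poles of residue $m_j$ at the $z_j$. Take the $z_j$ inside a fundamental parallelogram whose sides are $\alpha$ and $\beta$. The periods of $\eta$ are $2\pi iu$ and $2\pi iv$, and integrating $z\eta$ around the parallelogram gives
\begin{equation}\label{E:abel}
\sum m_jz_j=v-tu.
\end{equation}
We can give $u$ any value by adding a multiple of $dz$ to $\eta$. Translating the $z_j$ by lattice vectors in \eqref{E:abel} corresponds to (M2). The mapping class group acts through (M1) and (M2), which preserve the two listed cases. It is thus enough to decide when \eqref{E:abel} has a solution with $\Im t>0$ and the $z_j$ distinct modulo $\Z+t\Z$.

If $\mu$ is empty, the equation is $v=tu$. If $\mu=(m,-m)$, we need $(v-tu)/m\notin\Z+t\Z$ for some $t$, and this fails exactly when $u,v\in m\Z$. If there are at least three nonzero orders, then for any $t$ the hyperplane \eqref{E:abel} differs from each of the countably many hyperplanes on which some $z_i-z_j$ is a lattice vector, so it is not covered by them.
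\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:low} for $g=1$]
Proposition~\ref{P:torus} covers $P=\emptyset$. Fix $p\in P$; we show that every pair is realizable. Since $G$ is infinite, (M1) and (M2) let us assume that $v\notin\Q$, and that $v\notin\R$ unless $\tau$ is real. If $\tau$ is real, we can move $u$ to an irrational number in any interval by adding multiples of $v$ and $b_p$. We can then do the same for $v$. So in this case the orbit of $(u,v)$ is dense in $\R^2$.

Suppose that $r\ne0$. Arrange that $u$ is either nonreal or an irrational number in $(0,B)$. Cut along $\alpha$ and a second nonseparating curve so that one piece contains $P$, the other contains $S\setminus P$, and the new angles on the first are $u$ and $B-u$. Both pieces are spheres, and the first is realizable by Proposition~\ref{P:nonzero}. The numbers $u$ and $B-u$ are either both positive or independent over $\R$, so Proposition~\ref{P:glue}(a) applies.

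Now suppose that $r=0$. After choosing a representative $(u,v)\notin\Z^2$ of the orbit, we merge $S\setminus P$ inside $D$ into one point of order $B$. By Corollary~\ref{C:merge}, it is enough to realize the merged pair.

If $\tau$ is real, take the crown with three unit sides and $\psi=(\frac13,\frac13,\frac13+b_p-2)$. Its sides develop to a closed triangle, so its pole has no residue. Glue in an equilateral triangle, exchanging two sides of the pairing by translations. The result is a torus with one vertex and holonomy of order three. Insert slit spheres along a side for the other poles. This realizes a merged pair $(w_0,0)$ with $w_0\in\R^2\setminus\Z^2$. By Theorem~\ref{T:submersion}, $(w,0)$ is realizable for all $w$ near $w_0$, and our dense orbit contains such a $w$.

If $\tau$ is not real, arrange that $\Im v>0$ and put $d=\sum_{q\in P}(b_q-1)$. After adding a large multiple of $b_p$ to $u$, we have $\Im(\bar uv)>0$, and the segment $[0,d]$ embeds in $\C/(\Z u+\Z v)$. Indeed, if the lattice has nonzero real elements, they are generated by $iu+jv$ for fixed integers $i\neq0$ and $j$, and this vector becomes long. Cut along the segment. To its lower side attach $d$ upward half-infinite cylinders of circumference $1$, and to its upper side attach downward half-infinite cylinders of circumferences $b_q-1$. This replaces a disk by another disk, and gives a torus with a one-form $d\zeta$ having a single zero, of order $d+|P|=B$.

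The form $\omega=d(e^{2\pi i\zeta})$ is regular and nonzero at the ends of the upward cylinders. At the other ends it has poles of orders $-b_q$ with no residues. Its turning numbers are those of $d\zeta$ plus the periods of $d\zeta$. Essential simple closed curves outside the disk have turning number zero for $d\zeta$, so the framing of $\omega$ is $(u,v)$.
\end{proof}

\section{Finite holonomy}

In this section, we prove Theorem~\ref{T:finite}, which is contained in the next proposition, and Theorem~\ref{T:main} for $|G|\le2$.

\begin{prop}\label{P:finite}
Suppose that $|G|=k<\infty$, and that $g\le1$ or $k\le2$. Then $(\tau,r)$ is realizable if and only if some primitive $k$-differential has orders $k\mu$ and $k$-residues $r_p^k$, has the rotation number of $\tau$ when $g=1$, and has the Arf invariant of $\tau$ when $g\ge2$ and this invariant is defined.
\end{prop}

\begin{proof}
Necessity is clear. For the converse, we first check that the listed invariants determine the orbit of $\tau$. There is nothing to check for $g=0$. For $g=1$, let $\delta$ generate the group spanned by $u$, $v$ and the $m_j$. Make $u=0$ by (M1), and then make $u$ a generator of $\sum m_j\Z$ by (M2). Another application of (M1) gives $w=(0,\delta)$.

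For $g\ge2$ and $k=2$, use (M2) to arrange that $(u_1,v_1)\notin\Z^2$, after permuting the handles. By (M1) and (M4), we may take $(u_1,v_1)=(0,\frac12)$ and $v_j=0$ for $j\ge2$. Now (M3) followed by (M1) changes $u_j$ by $\pm\frac12$ and nothing else. We reach $w=(0,\delta,0,\dots,0)$ with $\delta=\frac12$.

For $g\ge2$ and $k=1$, only $w$ mod $2$ matters, by (M4). It defines a quadratic form on $H_1(\Sigma\setminus D,\Z/2)$ \cite{Johnson}. Such forms fall into two orbits, distinguished by the Arf invariant. If some order is odd, (M2) joins these orbits.

A $k$th root of the given differential, suitably marked, thus realizes $(\tau,r')$ for some $r'\in G^Pr$. This finishes the proof if $k=1$, and by Lemma~\ref{L:rotate} if $g=0$. In the other cases we may assume that $(u_1,v_1)=(0,\delta)$, where $e^{2\pi i\delta}$ generates $G$ and all orders lie in $\delta\Z$. Pushing $p$ around $\beta_1$ multiplies $r'_p$ by $e^{\pm2\pi i\delta}$ and changes $u_1$ by $\pm b_p$. A power of the twist about $\beta_1$ restores $u_1$ without changing the residues. Repeating this takes $r'$ to $r$.
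\end{proof}

We will use the following three results, each of which is Theorem~1.1 of the paper cited.

\begin{thm}[Gendron--Tahar]\label{T:GT}
Let $\mathcal C$ be a connected component of the stratum of primitive $k$-differentials of genus $g$ with orders $k\mu$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $k=1$ and $g\ge1$, every element of $R(\mu)$ with sum zero is the tuple of residues of a form in $\mathcal C$ \cite{GT1}.
\item If $k=2$ and $g\ge2$, every element of $R(\mu)$ is the tuple of $k$-residues of a differential in $\mathcal C$ \cite{GT2}.
\item If $k\ge3$ and $g=1$, the conclusion of (b) holds, except that the zero tuple is missed by two components of cubic differentials: the one with orders $(6,-6)$ and rotation number $1$, and the one with orders $(12,-6,-6)$ and rotation number $2$ \cite{GT3}.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T:main} for $|G|\le2$]
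For $g\ge2$, the only empty strata of primitive quadratic differentials are those with orders $(4)$ and $(3,1)$; see \cite{MS} for finite area and \cite[Theorem~1.1]{AA} for the rest. The case $|G|=2$ follows from this, Theorem~\ref{T:GT}(b) and Proposition~\ref{P:finite}.

Let $|G|=1$. By Theorem~\ref{T:GT}(a) and Proposition~\ref{P:finite}, we need only find one-forms with orders $\mu$, having either Arf invariant when it is defined. Admissibility gives $B\ne1$. Cut $\Sigma$ into a chain of $g$ tori, with $P$ in the first and $S\setminus P$ in the last. For $i\ge2$, the $i$th torus has a single pole, of order $-(B+2i-2)$. By Proposition~\ref{P:torus}, each torus can be given the framing $(1,0)$, except that we give the first the framing $(0,0)$ if $B=0$. Unless $\mu=(2)$, the last can also be given the framing $(2,0)$, which changes the Arf invariant. The new poles have no residues, by the Residue Theorem, so Proposition~\ref{P:glue}(c) glues the tori together.

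For a one-form with divisor $2E$, the Arf invariant is $h^0(E)$ mod $2$ \cite{Atiyah,Johnson}. If $\mu=(2)$, then $E$ is a point, so only the value $1$ occurs.
\end{proof}

\section{Higher genus}

In this section $g\ge2$ and $|G|>2$, and we finish the proof of Theorem~\ref{T:main}. The idea is to find a pair of pants whose three angles satisfy the hypothesis of Proposition~\ref{P:glue}(a). Its complement then has three nonintegral cone points, which suffice to remove all obstructions.

\begin{lem}\label{L:pants}
After changing the marking, one of the following holds:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item some $\R$-linear map $\ell\colon\C\to\R$ with $\ell(1)=1$ is positive on $u_1$, $u_2$ and $1-u_1-u_2$;
\item $g=2$, every $m_j$ lies in $\frac23\Z$, and $w=(\frac13,\frac13,0,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
We permute the handles freely. If $G$ is infinite, use (M1) and (M2) to make $v_1\notin\Q$, and choose $\ell$ with $\ell(1)=1$ and $\ell(v_1)\notin\Q$. After applying $-I$ to the second handle if necessary, $\ell(v_1+v_2)$ is irrational too. Then (M3) and (M4) bring $\ell(u_2)$ into $(0,\frac12)$. Next, (M1) and (M4) bring $\ell(u_1)$ into $(0,\frac12)$, and (i) holds.

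If $G$ is finite, all coordinates are rational. By (M2), we may assume that $u_1$ and $v_1$ are not both in $\frac12\Z$. By (M1), make $u_1=0$ and $v_j=0$ for $j\ge2$. Applying (M3) gives $u_1=v_1-1$, so that $u_1$ and $v_1$ generate $\frac1k\Z$ for some $k\ge3$. By (M1), make $u_1=v_1=\frac1k$.

For $j\ge2$, the move (M3) followed by (M1) now adds $\pm(\frac1k-1)$ to $u_j$ and changes nothing else. Using (M4), we can therefore add $\pm\frac2k$ to $u_j$. We can also change its sign. If $k\ge4$, bring $u_2$ into $(0,\frac2k]$, and (i) holds. If $k=3$ and $u_j\notin\frac23\Z$ for some $j\ge2$, bring this coordinate into $(0,\frac13]$, and again (i) holds.

Otherwise $k=3$, and we can make $u_j=0$ for all $j\ge2$. If $g\ge3$, applying (M3) to the second and third handles gives $u_2=-1\notin\frac23\Z$. If some $m_j\notin\frac23\Z$, then (M2) gives $u_2\notin\frac23\Z$. Only (ii) remains.
\end{proof}

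\begin{proof}[Proof of Theorem~\ref{T:main} for $|G|>2$]
Suppose that (i) holds, and put $a_1=u_1$, $a_2=u_2$ and $a_3=1-u_1-u_2$. Each $\ell(a_j)$ lies in $(0,1)$, so no $a_j$ is an integer. For $3\le i\le g$, put $\nu_i=-1-a_3-2(i-3)$. Since $\ell(\nu_i)$ is less than $-1$ and is not an integer, $2\notin\nu_i\Z$. By (M4), we may thus assume that $u_i\notin\nu_i\Z$ for $i\geq3$.

The curves $\alpha_1$, $\alpha_2$ and a band sum of them bound a pair of pants disjoint from $D$ and $T_3,\dots,T_g$. Attaching the band on the appropriate sides, we get a piece which is a sphere with angles $a_1,a_2,a_3$. By Proposition~\ref{P:glue}(a), it is enough to realize the other piece. That piece has genus $g-2$ and contains $S$, along with new points $x_1,x_2,x_3$ of angles $-a_1,-a_2,-a_3$.

If $g\ge3$, cut it along a curve enclosing $T_3$ and $x_3$. This splits off a torus with orders $(\nu_3,-\nu_3)$, and leaves a point of order $\nu_3-2$ in place of $x_3$. Continuing in this way, we split off for each $i\ge3$ a torus with orders $(\nu_i,-\nu_i)$ and framing $(u_i,v_i)$. These tori are realizable by Proposition~\ref{P:torus}. What remains is a sphere containing $x_1$ and $x_2$. If $r\ne0$, it is realizable by Proposition~\ref{P:nonzero}, since $-a_1$ is either nonreal or a negative noninteger. If $r=0$, it is realizable by Proposition~\ref{P:zero}. We glue the tori back one at a time by Proposition~\ref{P:glue}(a) with $N=1$.

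Suppose next that (ii) holds and $\mu\ne(2)$. Cut along $\partial T_2$. One piece is a torus with framing $(0,0)$ and a single point of angle $1$, which is realized by a translation torus. The other is a torus with orders $(\mu,-2)$, holonomy of order three and rotation number $1$. Its framing occurs by Proposition~\ref{P:torus}. By Theorem~\ref{T:GT}(c) and Proposition~\ref{P:finite}, it occurs with residues $r$ along $P$ and residue zero at the new pole. Now apply Proposition~\ref{P:glue}(c).

We are left with the single orbit given by (ii) with $\mu=(2)$. It has $|G|=3$ and $\Arf(\tau)=1$, so it remains to show that no framing with these invariants is realizable. Suppose that $\omega$ realizes one, with cone point $c$, and let $\xi$ be a nonzero holomorphic one-form with divisor $K$. The meromorphic one-form $\omega^3/\xi^2$ has divisor $2(3c-K)$, and its turning numbers agree with $3\tau$ modulo $2$. Hence $h^0(3c-K)$ is odd, and $3c\sim K+c'$ for some point $c'$. By the Residue Theorem, $c'$ is a base point of $|K+c'|$, so $c'=c$ and $2c\sim K$. Then $\omega^3$ is the cube of a holomorphic one-form, contradicting $|G|=3$.
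\end{proof}

\end{document}
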